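\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Grinstead's Conjecture on Near-Factorizations in Abelian Groups of Order Large Relative to One Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\ge 2$. We prove that every near-factorization with a factor of size $r$, in an abelian group whose order exceeds an explicit bound depending on $r$, is a de Bruijn near-factorization of a cyclic group. For odd $r$, the bound is $18^{r-1}$. Thus Grinstead's conjecture has at most finitely many exceptions for each clique number. We also prove that an abelian group with a nontrivial near-factorization has a cyclic Sylow $2$-subgroup.
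\end{abstract}

\section{Introduction}

A near-factorization of a finite group is a pair of subsets whose products list each nonidentity element exactly once. Such pairs arose in work on the strong perfect graph conjecture, as a source of partitionable graphs \cite{CGPW,CGHK,Gr}. They have recently attracted interest in design theory \cite{KLS,KMS}, partly because those with factors of equal size are equivalent to strong external difference families (SEDFs) with two subsets and $\lambda=1$ \cite{PS}.

Let $G$ be a multiplicative abelian group of order $v$, and identify a subset of $G$ with the sum of its elements in $\Z[G]$. For $\eps\in\{-1,1\}$, we call a pair $(A,B)$ of subsets an \emph{$\eps$-factorization} of $G$ if
\begin{equation}\label{EqDef}
AB=G+\eps .
\end{equation}
For $\eps=-1$, this is a \emph{near-factorization}. For $\eps=1$, it is a \emph{$1$-overlapped factorization} \cite{KLS}, which our arguments cover as well. We write $r=|A|$ and $s=|B|$, so that $rs=v+\eps$. All factorizations below are \emph{nontrivial}, that is, $r,s\ge2$.

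Put $P_m(g)=1+g+\cdots+g^{m-1}$. If $G=\langle g\rangle$ and $v+\eps=m_1\cdots m_k$ with all $m_i\ge2$, then
\[ \prod_{i=1}^k P_{m_i}(g^{m_1\cdots m_{i-1}})=P_{v+\eps}(g), \]
which is a translate of $G+\eps$. Dividing the $k$ factors into two nonempty classes and suitably translating the two products, we obtain an $\eps$-factorization. These are the \emph{de Bruijn} factorizations \cite{dB,CGPW}.

No other nontrivial near-factorization of an abelian group is known, and this leads to two open problems. The first is Grinstead's conjecture of 1984 on partitionable graphs with circular symmetry \cite{Gr}. In the formulation of \cite{BBGMP}, it says that every near-factorization of a cyclic group is de Bruijn; here $r$ and $s$ are the clique and stability numbers of the graph. The second goes back to \cite{CGHK} and asks whether a noncyclic abelian group can have a near-factorization at all. The closest earlier results are collected below.

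\begin{prop}\label{PropKnown}
Let $(A,B)$ be a near-factorization of an abelian group $G$.
\begin{itemize}
\item[(a)] If $G$ is cyclic and $r\le 8$, then $(A,B)$ is de Bruijn {\rm\cite{BBGMP,KS}}.
\item[(b)] If $r\le4$, then $G$ is cyclic {\rm\cite[Proposition 3]{CGHK}}.
\item[(c)] If $v<200$, then $G$ is cyclic {\rm\cite{KMS}}.
\item[(d)] If $p$ is a prime and $C_p^m$ is a quotient of $G$, then $r^{p-1}\equiv1 \pmod{p^m}$ for odd $p$, and $r\equiv\pm1\pmod{2^m}$ for $p=2$ {\rm\cite[Theorem 3]{CGHK}}.
\item[(e)] If $C_{2m}\times C_{4n}$ is a direct factor of $G$, then $r\not\equiv\pm3\pmod 8$ {\rm\cite[Lemma 7]{Pe}}.
\end{itemize}
\end{prop}

For every $r$, we settle both problems in all but finitely many groups. We also settle the second problem at the prime $2$, with no restriction on the sizes.

\begin{thm}\label{ThmMain}
Let $(A,B)$ be an $\eps$-factorization of an abelian group $G$ of order $v$, and let $\ell$ be a prime not dividing $r=|A|$. If
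\[ v>\bigl(2(\ell+1)^2\bigr)^{r-1}, \]
then $G$ is cyclic and $(A,B)$ is de Bruijn.
\end{thm}

\begin{thm}\label{ThmSylow}
An abelian group with an $\eps$-factorization has a cyclic Sylow $2$-subgroup.
\end{thm}

\begin{thm}\label{ThmNine}
A near-factorization of an abelian group with $r\in\{3,5,7,9\}$ is de Bruijn.
\end{thm}

We do not prove Grinstead's conjecture in full. In particular, it remains open when $r$ and $s$ are large and of comparable size.

Our approach has some features in common with the work of Leung, Li and Prabowo \cite{LLP} on SEDFs with more than two subsets. They use commutativity to cancel between group ring equations with the same right-hand side, exploit the invariance of $D_iD_i^{(-1)}$ under power maps, and reach contradictions by comparing a character with its powers and by evaluating the coefficient of the identity. With two subsets there is only one equation, and the invariance fails. We produce a second equation by applying the $\ell$-th power map to $A$ alone. Cancellation then gives a substitute for invariance: $A$ divides its image under the power map, with a quotient of small support. Because the support is small, the relation lifts to an infinite group. There, the characters vanishing on the lifted set are closed under taking $\ell$-th powers.

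Section \ref{Sec2} contains preliminary facts, and Section \ref{Sec3} establishes the divisibility relation. In Section \ref{Sec4}, we take $\ell=2$ and prove Theorems \ref{ThmSylow} and \ref{ThmNine}. In Section \ref{Sec5}, we lift $A$ to a group of rank $d\ge1$. The cases $d\ge2$ and $d=1$ are treated in Sections \ref{Sec6} and \ref{Sec7}, which completes the proof of Theorem \ref{ThmMain}.

\section{Preliminary results}\label{Sec2}

For $X=\sum_g X(g)g\in\Z[G]$, let $\supp X=\{g: X(g)\ne0\}$, $|X|=\sum_gX(g)$ and $X^{(t)}=\sum_gX(g)g^t$. The map $X\mapsto X^{(t)}$ is a ring homomorphism for every integer $t$. If a nonempty subset is a product of two elements with nonnegative coefficients, then both are subsets.

Throughout, $(A,B)$ is an $\eps$-factorization of $G$. By \emph{translating} $A$, we mean replacing $(A,B)$ with $(Ag,Bg^{-1})$. Every nonprincipal character $\chi$ of $G$ satisfies
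\begin{equation}\label{EqChar}
\chi(A)\chi(B)=\eps .
\end{equation}
For near-factorizations, Part (c) of the next lemma is due to de Caen, Gregory, Hughes and Kreher \cite{CGHK}.

\begin{lem}\label{LemBasic}
The following hold for $A$, and likewise for $B$.
\begin{itemize}
\item[(a)] If $\chi$ is nonprincipal, then no integer greater than $1$ divides the algebraic integer $\chi(A)$. In particular, $A$ lies in no coset of a proper subgroup.
\item[(b)] If $X\in\Z[G]$ and $AX=0$, then $X=0$.
\item[(c)] $A^{(-1)}=Ag$ for some $g\in G$.
\end{itemize}
\end{lem}
\begin{proof}
By Equation \eqref{EqChar}, $\chi(A)$ is a unit. If $\chi$ were constant on $A$, then $r$ would divide $\chi(A)$. This gives (a), and (b) follows because no character vanishes on $A$.

Let $W=A^{(-1)}B$. Then $|W|=|AB|$ and $WW^{(-1)}=(AB)(AB)^{(-1)}$. Hence the coefficients of $W$ have the same sum and the same sum of squares as those of $G+\eps$. So $\sum_g(W(g)-1)=\eps$ and $\sum_g(W(g)-1)^2=1$. Thus $A^{(-1)}B=G+\eps g=AgB$ for some $g$, and we cancel $B$.
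\end{proof}

We need two forms of de Bruijn's theorem on number systems \cite{dB}; see also \cite{Na}.

\begin{res}\label{ResDB}
Let $X$ and $Y$ be sets of nonnegative powers of an indeterminate $x$, with $X$ finite.
\begin{itemize}
\item[(a)] If $XY=P_t(x)$ with $t\ge2$, then there is a factorization $t=m_1\cdots m_k$ with all $m_i\ge 2$ such that $X$ and $Y$ are complementary subproducts of $\prod_{i=1}^kP_{m_i}(x^{m_1\cdots m_{i-1}})$.
\item[(b)] If $XY=1/(1-x)$ in $\Z[[x]]$, then $X$ is a product of polynomials of the form $P_m(x^j)$ with $m\ge2$ and $j\ge1$.
\end{itemize}
\end{res}

It follows that a single progression dividing $A$ determines the whole structure.

\begin{lem}\label{LemAP}
If $A=P_m(g)A'$, where $m\ge2$, $g\in G$ and $A'\subset G$, then $G=\langle g\rangle$ and $(A,B)$ is de Bruijn.
\end{lem}
\begin{proof}
If $\chi(g)=1$, then $m$ divides $\chi(A)$. So $G=\langle g\rangle$ by Lemma \ref{LemBasic} (a). Put $t=(v+\eps)/m$ and $h=g^m$. As $\gcd(m,v)=1$, the element $h$ also generates $G$. Since $P_m(g)P_t(h)$ is a translate of $G+\eps$ and no character vanishes on $P_m(g)$, the product $A'B$ is a translate of $P_t(h)$.

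Replacing $A'$ and $B$ separately by translates, we may assume $A'B=P_t(h)$ and $1\in A'\cap B$. Both sets then lie in $\{1,h,\ldots,h^{t-1}\}$. As $2t-2<v$, the equation $A'B=P_t(h)$ remains true when $h$ is regarded as an indeterminate. Now apply Result \ref{ResDB} (a).
\end{proof}

\section{A fundamental relation}\label{Sec3}

The congruence in the following theorem is the one behind Hall's multiplier theorem and Tijdeman's dilation theorem for tilings \cite{Ti}. For $\ell=2$, it is the parity argument used in \cite{BBGMP}. Part (c) will allow us to lift the relation to another group.

\begin{thm}\label{ThmDil}
Let $\ell$ be a prime not dividing $r$, and define $Y\in\Z[G]$ by $A^{(\ell)}B=G+\eps Y$. Then
\begin{itemize}
\item[(a)] $AY=A^{(\ell)}$ and $|Y|=1$.
\item[(b)] $Y\equiv A^{\ell-1}\pmod \ell$.
\item[(c)] $yA\subset\supp A^\ell$ for every $y\in\supp Y$.
\end{itemize}
\end{thm}
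\begin{proof}
Computing $AA^{(\ell)}B$ in two ways gives $rG+\eps AY=rG+\eps A^{(\ell)}$, which proves (a). Part (b) follows from
\[ A^{(\ell)}B\equiv A^{\ell}B=r^{\ell-1}G+\eps A^{\ell-1}\equiv G+\eps A^{\ell-1}\pmod\ell . \]

If $z\notin\supp A^{\ell-1}$, then $1+\eps Y(z)$ is nonnegative and congruent to $1$ modulo $\ell$. Hence $\eps Y(z)\ge0$. Now let $y\in G$ and $a\in A$, and suppose $w=ya\notin\supp A^\ell$. By (a),
\[ \sum_{c\in A}\eps Y(wc^{-1})=\eps A^{(\ell)}(w)=0 . \]
None of the elements $wc^{-1}$ lies in $\supp A^{\ell-1}$. So all terms of the sum are nonnegative, and therefore zero. The term $c=a$ gives $Y(y)=0$.
\end{proof}

\section{$r$ is odd}\label{Sec4}

In this section, $r$ is odd and $Y$ is given by Theorem \ref{ThmDil} with $\ell=2$. The two lemmas below develop the parity argument of \cite{BBGMP}; we claim no novelty for them in the case of cyclic groups.

\begin{lem}\label{LemSupp}
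If $\eps=-1$ or $s\ge3$, then $\supp Y=A$.
\end{lem}
\begin{proof}
As $Y\equiv A\pmod 2$, we have $A\subset\supp Y$. Suppose $y\in\supp Y\setminus A$. By Theorem \ref{ThmDil} (c) and Lemma \ref{LemBasic} (c), $yA^{(-1)}\subset\supp(AA^{(-1)})$.

Let $b\in B$, and suppose $yb=ab'$ with $a\in A$ and $b'\in B$. Then $b'\ne b$, and $b'b^{-1}=ya^{-1}=a_1a_2^{-1}$ for some $a_1,a_2\in A$. So $a_1b=a_2b'$ occurs twice in $AB$, which forces $\eps=1$ and $a_1b=1$. If $\eps=-1$, we conclude that $yB\subset\{1\}$ and $s=1$. If $\eps=1$, then every $b\in B$ appears in one of the two representations of $1$, so $s\le2$. Both contradict our assumptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSylow}]
We may assume $v$ is even. Then $r$ and $s$ are odd and at least $3$. By Theorem \ref{ThmDil} and Lemma \ref{LemSupp}, we have $A^{(2)}=AY$ and $B^{(2)}=BY'$, where $\supp Y=A$, $\supp Y'=B$ and $|Y|=|Y'|=1$. Therefore
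\begin{equation}\label{EqSquare}
G^{(2)}+\eps=A^{(2)}B^{(2)}=(G+\eps)YY'=G+\eps YY' .
\end{equation}
The squares form a proper subgroup of $G$. By Lemma \ref{LemBasic} (a), for each $a\in A$ there is $b\in B$ such that $ab$ is not a square. The coefficient of $ab$ in \eqref{EqSquare} gives $0=1+\eps Y(a)Y'(b)$. Thus $Y(a)=\pm1$ for all $a\in A$, and similarly $Y'(b)=\pm1$ for all $b\in B$.

Let $e$ be the number of solutions of $g^2=1$. The identity occurs $1+\eps$ times in $AB$, so its coefficient in \eqref{EqSquare} gives $e+\eps\le1+(1+\eps)$. Hence $e\le2$, and the Sylow $2$-subgroup is cyclic.
\end{proof}

For near-factorizations, the coefficients of $Y$ on $A$ are $\pm1$ even when $v$ is odd.

\begin{lem}\label{LemSplit}
Let $\eps=-1$. After translation, $A$ contains $1$, contains no involution, and is a disjoint union of inverse-closed sets $A_+$ and $A_-$ with $|A_-|=(r-1)/2$ and
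\begin{equation}\label{EqSplit}
A_+^2-A_+^{(2)}=A_-^2+A_-^{(2)} .
\end{equation}
\end{lem}
\begin{proof}
With $g$ as in Lemma \ref{LemBasic} (c), the involution $a\mapsto(ag)^{-1}$ of $A$ has a fixed point. Translating this point to $1$, we get $A^{(-1)}=A$. Then $B^{(-1)}=B$ by Lemma \ref{LemBasic} (b), and $1\notin B$.

The coefficients of $Y=G-A^{(2)}B$ are at most $1$, odd on $A$ and zero elsewhere. So $Y=A-2A_-$, where $A_-=A_-^{(-1)}$ has nonnegative coefficients, is supported on $A$ and has $|A_-|=(r-1)/2$. Thus
\[ A^{(2)}B=G-A+2A_- . \]
Consequently, an element with two representations $a^2b$, where $(a,b)\in A\times B$, lies in $A$, and exactly $r-1$ pairs satisfy $a^2b\in A$. Exactly $r-1$ pairs satisfy $ab\in A$, and for each of them $a^2b=(ab)^2b^{-1}$ has two representations. Hence
\begin{equation}\label{EqConv}
a^2b\in A\iff ab\in A .
\end{equation}
For a given $a$, at most one $b$ satisfies these conditions, because $a=(ab)b^{-1}$. It follows that distinct elements of $A$ have distinct squares, as a repeated square $a^2$ would give $a^2B\subset A$. In particular, $A$ contains no involution.

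Suppose $z=a^2b=a_1^2b_1$ with $b\ne b_1$. Then $ab,a_1b_1\in A$, and $(a_1b_1)^2b=zbb_1=(ab)^2b_1$ has two representations. By \eqref{EqConv}, $(a_1b_1)b\in A$. Since also $(a_1b_1)b_1^{-1}\in A$, we get $b=b_1^{-1}$. So no element has more than two representations, and $A_-$ is a set. With $A_+=A-A_-$, the equation $AY=A^{(2)}$ becomes \eqref{EqSplit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmNine}]
We apply Lemma \ref{LemSplit} and write $\overline u=u+u^{-1}$. By Lemma \ref{LemAP}, it suffices to show that $A$ is a product of progressions. This is clear for $r=3$.

If $r=5$, then $A_+=1+\overline a$ and $A_-=\overline c$. Equation \eqref{EqSplit} gives $\overline a=\overline{c^2}$, so $A$ is a progression.

If $r=7$, then $A_+=\overline a+\overline b$, $A_-=1+\overline c$ and $\overline{ab}+\overline{ab^{-1}}=\overline c+\overline{c^2}$. We may assume $ab^{-1}=c$ and $ab=c^{\pm2}$. Then $(c,a)=(b^2,b^3)$ or $(c,b)=(a^{-2},a^3)$. Again, $A$ is a progression.

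If $r=9$, then $3\nmid v$, $A_+=1+\overline a+\overline b$, $A_-=\overline c+\overline e$ and
\[ \overline a+\overline b+\overline{ab}+\overline{ab^{-1}}=\overline{c^2}+\overline{e^2}+\overline{ce}+\overline{ce^{-1}} . \]
Up to renaming and inverting elements, there are three cases.

Case (1): $a=ce$ and $b=ce^{-1}$. Then $A=(1+\overline c)(1+\overline e)$.

Case (2): $a=c^2$ and $b=ce$. Then $c^3e=e^{\pm2}$. The negative sign gives $b^3=1$, which is impossible. So $e=c^3$, and $A$ is a progression.

Case (3): $a=c^2$ and $b=e^2$. The nonidentity elements $u=ce$ and $w=ce^{-1}$ satisfy $\overline{u^2}+\overline{w^2}=\overline u+\overline w$. As $3\nmid v$, we get $w=u^{\pm2}$ and $u^5=1$. Since $G=\langle c,u\rangle$ and $c^2=uw$, it follows that $v\le10$, contrary to $s\ge2$.
\end{proof}

\section{Characters of an infinite cover}\label{Sec5}

In Sections \ref{Sec5} to \ref{Sec7}, $\ell$ is a prime not dividing $r$, and we assume
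\begin{equation}\label{EqLarge}
v>\kappa^{2r-2},\qquad\mbox{where }\kappa=\sqrt2(\ell+1).
\end{equation}
For a finite abelian group $T$, we write the elements of $\Z^d\times T$ multiplicatively as $x^wt$, with $w\in\Z^d$ and $t\in T$. We call $w$ the \emph{degree} of $x^wt$. The following construction is a variant of the universal group for Freiman isomorphisms; compare \cite{KL}.

\begin{lem}\label{LemLift}
Suppose $1\in A$. There exist a group $U=\Z^d\times T$ with $T$ finite, an epimorphism $\pi:U\to G$, and a generating set $\tilde A$ of $U$ which contains $1$ and is mapped bijectively onto $A$, such that the following hold.
\begin{itemize}
\item[(a)] $\ker\pi$ is torsion-free.
\item[(b)] $\tilde A$ divides $\tilde A^{(\ell)}$ in $\Z[U]$.
\item[(c)] $|T|<v$ and $d\ge1$.
\item[(d)] If $d=1$ and $L$ is the difference between the largest and smallest degrees in $\tilde A$, then $|T|L\le2\kappa^{r-2}$.
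\end{itemize}
\end{lem}
\begin{proof}
Write $A=\{1,a_1,\ldots,a_{r-1}\}$, and let $\rho:\Z^{r-1}\to G$ send the standard basis vector $e_i$ to $a_i$. It is onto by Lemma \ref{LemBasic} (a). Let $S$ be the set of vectors with nonnegative coordinates whose sum is at most $\ell+1$. Let $R$ be generated by all $w-w'$ with $w,w'\in S$ and $\rho(w)=\rho(w')$. Each of these generators has Euclidean length at most $\kappa$. Put
\[ U=\Z^{r-1}/(\ker\rho\cap\mathbb{Q}R). \]
Let $\pi$ be induced by $\rho$, let $\tilde a_i$ be the class of $e_i$, and let $\tilde A=\{1,\tilde a_1,\ldots,\tilde a_{r-1}\}$. Part (a) holds by construction.

The image of $S$ in $U$ is $\supp\tilde A^{\ell+1}$, and $\pi$ is injective on this set. Since $1\in A$, Theorem \ref{ThmDil} (c) gives $\supp Y\subset\supp A^\ell$. So $Y=\pi(\tilde Y)$ for some $\tilde Y$ supported on $\supp\tilde A^\ell$. The element $\tilde A\tilde Y-\tilde A^{(\ell)}$ is supported on $\supp\tilde A^{\ell+1}$ and is mapped to zero by $\pi$. Hence it is zero, proving (b).

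Choose $r-1-d$ linearly independent vectors among the generators of $R$, and complete them to a basis of $\mathbb{Q}^{r-1}$ with $d$ of the vectors $e_i$. The corresponding $\tilde a_i$ generate a torsion-free subgroup of $U$, whose index is at most $\kappa^{r-1-d}$ by Hadamard's inequality. Thus $|T|\le\kappa^{r-1}<v$. As $\pi$ is onto, $d\ge1$.

If $d=1$, we may use any $\tilde a_i$ of nonzero degree $w_i$ in this argument. The index is then $|T||w_i|$. So $|T||w_i|\le\kappa^{r-2}$, and (d) follows.
\end{proof}

Call a vector in $\Z^d$ \emph{positive} if its first nonzero coordinate is positive. A \emph{direction} is a positive vector whose coordinates have greatest common divisor $1$. The next lemma is a form of a known fact on subvarieties of a torus that are stable under a power map. We give a short proof in the spirit of \cite{Be}.

\begin{lem}\label{LemLaurent}
Let $\mathcal F$ be a finite set of nonzero elements of $\C[x_1^{\pm1},\ldots,x_d^{\pm1}]$. Suppose each $f\in\mathcal F$ divides $h(x_1^\ell,\ldots,x_d^\ell)$ for some $h\in\mathcal F$. Then each $f\in\mathcal F$ has the form
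\[ f=cx^w\prod_j(1-\zeta_jx^{u_j}), \]
where $c\in\C$, $w\in\Z^d$, the $\zeta_j$ are roots of unity and the $u_j$ are directions.
\end{lem}
\begin{proof}
Let $F=\sum c_wx^w$ be the product of the members of $\mathcal F$, and let $Z$ be its zero set in $(\C\setminus\{0\})^d$. By assumption, $Z$ is closed under taking $\ell$-th powers. Hence, for $z\in Z$,
\[ \sum_w c_w(z^w)^{\ell^k}=0\quad\mbox{for all }k\ge0 . \]
If the numbers $|z^w|$ with $c_w\ne0$ were distinct, one term would dominate for large $k$. So $Z$ is covered by finitely many closed sets $\{z:|z^u|=1\}$, where $u$ is a direction.

Let $V$ be an irreducible component of $Z$. One of these closed sets contains a nonempty open subset, in the usual topology, of the smooth locus of $V$. A holomorphic function of constant modulus is locally constant, so $z^u$ is constant on $V$, say equal to $\zeta^{-1}$. As $u$ belongs to a basis of $\Z^d$, the binomial $1-\zeta x^u$ is irreducible, and $V$ is its zero set. Thus, up to units, every irreducible factor of $F$ is such a binomial.

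The $\ell$-th power map sends $V$ onto the zero set of $1-\zeta^\ell x^u$, which is therefore also a component of $Z$. There are finitely many components, so $\zeta$ is a root of unity.
\end{proof}

For a character $\theta$ of $T$ and $X\in\Z[U]$, let $X_\theta$ be the Laurent polynomial obtained by replacing each $x^wt$ with $\theta(t)x^w$. By Fourier inversion, the $X_\theta$ determine $X$. We write $X_1$ when $\theta$ is principal.

\begin{lem}\label{LemNormal}
After translating $\tilde A$ and $A$, we may assume that $1\in\tilde A$, that every other element of $\tilde A$ has positive degree, and that each $\tilde A_\theta$ is a product of binomials $1-\zeta x^u$, with $\zeta$ a root of unity and $u$ a direction.
\end{lem}
\begin{proof}
By Lemma \ref{LemLift} (b), $\tilde A_\theta$ divides $\tilde A_{\theta^\ell}(x_1^\ell,\ldots,x_d^\ell)$. Lemma \ref{LemLaurent} with $\mathcal F=\{\tilde A_1\}$ gives $\tilde A_1=cx^w\prod_j(1-\zeta_jx^{u_j})$. Here $w$ is the lexicographically least degree in $\tilde A$, and $c$ is the number of elements of that degree.

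Since $|T|<v$, some nonprincipal character $\chi$ of $G$ is trivial on $\pi(T)$. Then $\chi(A)$ is obtained from $\tilde A_1$ by substituting roots of unity for the variables, so $c$ divides $\chi(A)$. By Lemma \ref{LemBasic} (a), $c=1$.

Translate the unique element of degree $w$ to $1$. This preserves the conclusions of Lemma \ref{LemLift}. Now every $\tilde A_\theta$ has least term $1$, and in particular is nonzero. Apply Lemma \ref{LemLaurent} to the set of all $\tilde A_\theta$.
\end{proof}

We keep this normalization in the next two sections.

\section{$d\ge2$}\label{Sec6}

\begin{thm}\label{ThmHigh}
If $d\ge2$, then $A$ is a product of two subsets, each with at least two elements.
\end{thm}
\begin{proof}
Collecting the binomials with the same direction, we write
\[ \tilde A_\theta=\prod_{u\in\mathcal V}f_{\theta,u}(x^u), \]
where $\mathcal V$ is a finite set of directions independent of $\theta$. Each polynomial $f_{\theta,u}$ has constant term $1$, and its leading coefficient is a root of unity. We claim that for each $u\in\mathcal V$ there is a subset $E_u\subset U$ with $(E_u)_\theta=f_{\theta,u}(x^u)$ for all $\theta$.

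Choose a linear form $\lambda$ on $\mathbb R^d$ which vanishes on $u$ and on no other element of $\mathcal V$. The \emph{initial form} of a nonzero Laurent polynomial is the sum of its terms whose exponents minimize $\lambda$. Initial forms are multiplicative. Hence that of $\tilde A_\theta$ is
\begin{equation}\label{EqInit}
\gamma_\theta x^{w_\theta}f_{\theta,u}(x^u),
\end{equation}
where $w_\theta\in\Z^d$ and $\gamma_\theta$ is a root of unity.

Let $E$ be the set of elements of $\tilde A$ whose degrees minimize $\lambda$. There is no cancellation in $\tilde A_1$, so its initial form is $E_1$. Thus $\gamma_1$ is a positive integer, and hence $\gamma_1=1$. Therefore $E$ has exactly one element $e$ of degree $w_1$, and its other elements have degrees $w_1+ju$ with $j>0$. It follows that, for every $\theta$, the polynomial $E_\theta$ is nonzero and so equals \eqref{EqInit}. Comparing least terms, we see that $E_u=Ee^{-1}$ has the required property.

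The claim gives $\tilde A=\prod_uE_u$. The degrees in $\tilde A$ span $\mathbb R^d$, while those in $E_u$ are multiples of $u$. So at least two of the sets $E_u$ have more than one element. Applying $\pi$ finishes the proof.
\end{proof}

\section{$d=1$}\label{Sec7}

Now let $U=\Z\times T$. The elements of $\tilde A\setminus\{1\}$ have degrees between $1$ and $L$. By Lemma \ref{LemLift} (a), $\ker\pi$ is generated by one element $\omega$, of degree $M>0$, and $v=M|T|$. Since $\kappa^2\ge18$, Lemma \ref{LemLift} (d) and \eqref{EqLarge} give
\[ |T|^2L^2+2|T|\le3(|T|L)^2\le12\kappa^{2r-4}<v . \]
Hence
\begin{equation}\label{EqM}
M\ge|T|L^2+2 .
\end{equation}
We identify infinite subsets of $U$ with formal sums, which may be multiplied by the finite set $\tilde A$. For $\tilde B=\pi^{-1}(B)$, Equation \eqref{EqDef} becomes
\[ \tilde A\tilde B=U+\eps\sum_{k\in\Z}\omega^k . \]

Our first step removes the exceptional points of nonnegative degree. Newman's periodicity argument \cite{Ne} would do this for $M$ exponentially large in $|T|L$. Linear recurrences show that \eqref{EqM} is enough.

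\begin{lem}\label{LemCont}
There is a subset $C\subset U$ which agrees with $\tilde B$ in negative degrees and satisfies $\tilde AC=U+\eps\sum_{k<0}\omega^k$.
\end{lem}
\begin{proof}
Define $\beta:U\to\Z$ as follows. In negative degrees, $\beta$ is the indicator function of $\tilde B$. For $z$ of nonnegative degree, put recursively
\[ \beta(z)=1-\sum_{a\in\tilde A\setminus\{1\}}\beta(za^{-1}). \]
It suffices to show that $\beta^2=\beta$ pointwise.

Say that a complex sequence has \emph{order at most $D$} if it and its forward shifts span a space of dimension at most $D$. These bounds add under sums and multiply under termwise products. By the Cayley--Hamilton theorem, a sequence of order at most $D$ whose first $D$ terms vanish is zero.

Let $\phi=\beta-1/r$. Then $\sum_{a\in\tilde A}\phi(za^{-1})=0$ for all $z$ of degree greater than $-M$. For each character $\theta$ of $T$, consider the sequence
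\[ \phi_\theta(j)=\sum_{t\in T}\theta(t)\phi(x^jt),\qquad j\ge1-M-L . \]
If $\tilde A_\theta=1+c_1x+\cdots+c_Lx^L$, then $\phi_\theta(j)=-\sum_{i=1}^Lc_i\phi_\theta(j-i)$ for $j\ge1-M$. So $\phi_\theta$ has order at most $L$. By Fourier inversion on $T$,
\[ \sum_{t\in T}\theta(t)(\beta^2-\beta)(x^jt)=\frac1{|T|}\sum_\psi\phi_\psi(j)\phi_{\theta\psi^{-1}}(j)+\Bigl(\frac2r-1\Bigr)\phi_\theta(j)+\delta_\theta, \]
where $\psi$ runs over the characters of $T$ and $\delta_\theta$ is independent of $j$. This sequence has order at most $|T|L^2+L+1$. Its first $M+L-1$ terms are those with $j<0$, and they vanish. By \eqref{EqM}, the sequence is zero. As this holds for every $\theta$, we get $\beta^2=\beta$.
\end{proof}

The second step shows that two packings by $\tilde A$ in nonnegative degrees can differ in just the identity only if $\tilde A$ tiles a ray.

\begin{lem}\label{LemAtom}
Let $Q_+$ and $Q_-$ be disjoint subsets of $U$ whose elements have nonnegative degree. Suppose
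\begin{equation}\label{EqQ}
\tilde AQ_+=1+\tilde AQ_-
\end{equation}
and all coefficients of $\tilde AQ_+$ are at most $1$. Then there is $g\in\tilde A$ of positive degree such that $\tilde A$ and $Q_+$ consist of nonnegative powers of $g$, and $\tilde AQ_+=1/(1-g)$.
\end{lem}
\begin{proof}
The degree zero part of \eqref{EqQ} shows that $1$ is the only element of degree zero in $Q_+$, and that $Q_-$ has none. So the set $S=\tilde AQ_+$ contains $\tilde A$, $Q_+$ and $Q_-$, and the elements of $S\setminus\{1\}$ have positive degree. Call an element of $S\setminus\{1\}$ an \emph{atom} if it is not a product of two elements of $S\setminus\{1\}$. By induction on the degree, every element of $S\setminus\{1\}$ is a product of atoms.

Let $z$ be an atom. By \eqref{EqQ}, $z=aq=a'q'$ with $a,a'\in\tilde A$, $q\in Q_+$ and $q'\in Q_-$. As $q'\ne1$, we have $a'=1$ and $z\in Q_-$. Then $z\notin Q_+$, so $a\ne1$ and $q=1$. Hence $z\in\tilde A\cap Q_-$. If $g$ and $h$ were distinct elements of $\tilde A\cap Q_-$, then $gh=hg$ would occur twice in $\tilde AQ_-$, and thus in $\tilde AQ_+$. So there is exactly one atom $g$. It lies in $\tilde A$, and $S$ consists of nonnegative powers of $g$.

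We now work in $\Z[[g]]$. Write $Q_+=\sum q_jg^j$ and
\[ W=\frac{Q_+-Q_-}{1-g}=\sum w_jg^j . \]
Then $\tilde AW=1/(1-g)$, and it remains to show $W=Q_+$. We have $w_0=q_0=1$. Let $j\ge1$, and suppose $w_i=q_i$ for all $i<j$. Then $g^j$ has the same coefficient $c\ge0$ in $(\tilde A-1)W$ and in $(\tilde A-1)Q_+$. Moreover,
\[ w_j+c=1\qquad\mbox{and}\qquad q_j+c\le1 . \]
If $c=1$, then $w_j=q_j=0$. If $c=0$, then $w_j=1$, and $w_{j-1}=q_{j-1}=0$ because $g\in\tilde A$. In that case, $g^j$ has coefficient $w_j-w_{j-1}=1$ in $Q_+-Q_-$, so $q_j=1$.
\end{proof}

\begin{thm}\label{ThmOne}
If $d=1$, then $A=P_m(h)A'$ for some $m\ge2$, $h\in G$ and $A'\subset G$.
\end{thm}
\begin{proof}
Let $C$ be as in Lemma \ref{LemCont}. Since $\omega\tilde B=\tilde B$, the sets $\omega C$ and $C$ agree in negative degrees. So $\eps(\omega C-C)=Q_+-Q_-$ for disjoint sets $Q_+$ and $Q_-$ of elements of nonnegative degree. As $\tilde A\omega C=\tilde AC+\eps$, Equation \eqref{EqQ} holds.

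One of $Q_+$ and $Q_-$ is contained in $C$, so its product with $\tilde A$ has coefficients at most $1$. The two products agree away from the identity, and the identity occurs at most once in $\tilde AQ_+$. Hence Lemma \ref{LemAtom} applies. By Result \ref{ResDB} (b), $\tilde A$ is a nonempty product of progressions $P_m(g^j)$ with $m\ge2$. Now apply $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Write $A=EA'$ with subsets $E$ and $A'$, where $|E|\ge2$ is as small as possible. Since $E(A'B)=G+\eps$ has at most one coefficient greater than $1$, the product $A'B$ is a subset. Thus $(E,A'B)$ is an $\eps$-factorization. As $|E|$ divides $r$, it satisfies the assumptions of Section \ref{Sec5} with the same $\ell$.

Translate $E$ and lift it by Lemmas \ref{LemLift} and \ref{LemNormal}. By Theorem \ref{ThmHigh} and the minimality of $|E|$, we have $d=1$. By Theorem \ref{ThmOne}, $E=P_m(h)E'$ with $m\ge2$ and $E'\subset G$. Then $A=P_m(h)(E'A')$, and Lemma \ref{LemAP} completes the proof.
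\end{proof}

\section{Concluding Remarks}

The least prime not dividing $r$ is $O(\log r)$. So Theorem \ref{ThmMain} shows that, for large $v$, both factors of a near-factorization that is not de Bruijn have size at least a constant multiple of $\log v/\log\log\log v$. It also classifies all near-factorizations of abelian groups of order $mp+1$, where $m$ is fixed and $p$ is a sufficiently large prime, since one of $r$ and $s$ then divides $m$.

For even orders, our results extend the range of Proposition \ref{PropKnown} (c) without a computer search. Suppose a noncyclic abelian group of even order $v<324$ has a near-factorization with $r\le s$. By Theorem \ref{ThmSylow}, it has a quotient $C_p^2$ with $p\in\{3,5,7,11\}$. By Theorem \ref{ThmNine}, $r\in\{11,13,15,17\}$. Proposition \ref{PropKnown} (d) leaves only $p=3$ and $r=17$. Then $s\equiv1\pmod 9$, so $s\ge19$ and $v\ge324$, a contradiction.

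The bound on $v$ in Theorem \ref{ThmMain} is used only to obtain Lemma \ref{LemLift} (c) and Inequality \eqref{EqM}. When $r$ and $s$ are comparable, we cannot show that the group $U$ is infinite, and a further idea seems necessary for the remaining cases of both problems.

\end{document}
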